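\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,booktabs}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{THEOREM}{Theorem}
\renewcommand{\theTHEOREM}{\Alph{THEOREM}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Prop}[Theorem]{Proposition}
\newtheorem{Cor}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Defn}[Theorem]{Definition}
\newtheorem{rem}[Theorem]{Remark}
\newcommand{\kk}{\Bbbk}
\newcommand{\AB}{\mathcal{AB}}
\newcommand{\CB}{\mathcal{CB}}
\newcommand{\Q}{\mathcal Q}
\newcommand{\M}{\mathcal M}
\newcommand{\U}{\mathfrak U^\imath}
\newcommand{\one}{\mathbf 1}
\newcommand{\ve}{\varepsilon}
\newcommand{\bi}{\mathbf i}
\newcommand{\bj}{\mathbf j}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
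\DeclareMathOperator{\sg}{sg}

\begin{document}

\title[Brauer categorification in characteristic two]{Affine and cyclotomic Brauer categorification:\\ the case of characteristic two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Actions of the affine Brauer category are known to correspond to $2$-representations of $\imath$-Kac--Moody $2$-categories when the characteristic is not $2$. We settle the remaining characteristic. We define a graded $\imath$-Kac--Moody $2$-category in characteristic $2$, prove a basis theorem for it, and give mutually inverse constructions between its nilpotent $2$-representations and affine Brauer actions. No assumption is made on the dot spectrum. The cyclotomic quotients on the two sides are isomorphic, so cyclotomic Brauer algebras in characteristic $2$ are $\mathbb Z$-graded. The cyclotomic categories categorify highest weight modules for quantum affine $\mathfrak{sl}_2$, restricted to the $q$-Onsager algebra. We work with a one-parameter family of affine Brauer categories, and so also obtain a grading on the Brauer algebra for every loop value.
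\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The isomorphism of Brundan--Kleshchev and Rouquier \cite{BK,Rou} grades the group algebras of symmetric groups in every characteristic. Its Brauer counterpart starts from the affine Brauer category $\AB$ of Rui and Song \cite{RS}. Gao, Rui and Song \cite{GRS} related $\AB$-actions over $\mathbb C$ with dot spectrum $\frac12+\mathbb Z$ to $2$-representations of the $2$-category of \cite{BSWW}, and deduced a grading on cyclotomic Brauer algebras. Gao, Rui, Song and Wu \cite{GRSW} treated integral spectrum, also in odd characteristic. The most general result so far is due to Brundan, Savage and Webster \cite{BSW}. Over an algebraically closed field of characteristic different from $2$, and for any spectrum, they identify locally finite Abelian $\AB$-module categories with suitable nilpotent $2$-representations of a $2$-category of Brundan--Wang--Webster \cite{BWW}. They also identify the deformed cyclotomic quotients.

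We remove the restriction on the characteristic. From now on $\kk$ is algebraically closed of \emph{characteristic $2$}. Three things change. First, the bubble series used in the above papers involves $\frac12$, and the $2$-categories of the types we need are defined in \cite{BWW} only when $2$ is invertible. Second, $i+1=i-1$ and $-i=i$, so the symmetric pair attached to $\AB$ becomes the split pair of type $A_1^{(1)}$. Third, the Jucys--Murphy elements of the Brauer algebra with loop value $\delta$ satisfy $x_1+x_2=1-\delta$ on a cup, and this constant can no longer be removed by shifting the dot.

We therefore consider a category $\AB_c$ for each $c\in\kk$, in which the dots on the two legs of a cup sum to $c$. The usual affine Brauer category is $\AB_0$. Put
\begin{equation}\label{cartan}
 a_{ij}=2\delta_{i,j}-2\delta_{i,j+1},\qquad \sigma i=i+c,\qquad \varsigma=-a_{i,\sigma i}/2\in\mathbb Z\qquad(i,j\in\kk).
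\end{equation}
Section~\ref{sec:U} attaches a graded $2$-category $\U_c$ to these data. Table~\ref{tab} lists the three cases.

\begin{table}[ht]
\caption{Components of the Satake diagram in characteristic $2$.}\label{tab}
\begin{tabular}{llrl}
\toprule
Parameter & Component & $\varsigma$ & Loop value at level one\\
\midrule
$c=0$ & $A_1^{(1)}$, both nodes fixed ($q$-Onsager) & $-1$ & $\delta=1$\\
$c=1$ & $A_1^{(1)}$, the nodes exchanged & $1$ & $\delta=0$\\
$c\ne0,1$ & two copies of $A_1^{(1)}$, exchanged & $0$ & $\delta\neq0,1$\\
\bottomrule
\end{tabular}
\end{table}

Call a $\kk$-linear category \emph{Hom-finite} if it is additive and idempotent complete, with finite-dimensional morphism spaces. Locally finite Abelian categories are examples, as are the finitely generated objects of a locally Schurian category. A \emph{framing} of an $\AB_c$-action is, roughly, a choice of quotient of its bubble series by $1+c$; see Definition~\ref{framing}.

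\begin{THEOREM}\label{thmA}
Let $\M$ be a Hom-finite category over $\kk$.
\begin{enumerate}
\item If $c\neq1$, in particular for the affine Brauer category $\AB_0$, there are explicit mutually inverse constructions between $\AB_c$-actions on $\M$ and nilpotent $2$-representations of $\U_c$ on $\M$. The generating functors of the $2$-representation are the generalized eigenspace functors of the dot.
\item If $c=1$, the same holds for framed $\AB_1$-actions.
\end{enumerate}
\end{THEOREM}

The framing in (2) cannot be omitted, because an $\AB_1$-action does not determine the weights (Remark~\ref{sharp}).

A monic polynomial $M$ determines a cyclotomic Brauer category $\CB(M)$ and a cyclotomic quotient $\Q(M)$ of a principal $2$-representation of $\U_c$.

\begin{THEOREM}\label{thmB}
Let $Z$ be a finite-dimensional commutative local $\kk$-algebra and let $M\in Z[u]$ be monic. The locally unital $Z$-algebras attached to $\CB(M)$ and $\Q(M)$ are isomorphic.
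\end{THEOREM}

\begin{THEOREM}\label{thmC}
For every monic $M\in\kk[u]$, the category $\CB(M)$ and the cyclotomic Brauer algebras $\End_{\CB(M)}(B^n)$ inherit a $\mathbb Z$-grading from $\Q(M)$. This includes the Brauer algebra $B_n(\delta)$ for every $\delta\in\kk$.
\end{THEOREM}

To identify this grading, call $I\subset\kk$ \emph{saturated} if it is finite, nonempty and stable under $\sigma$ and $i\mapsto i+1$. Write $M=\prod_{i\in I}(u-i)^{\Lambda_i}$ with $I$ saturated. Let $V(\Lambda)$ be the irreducible module with highest weight vector $v_\Lambda$ for the quantum group over $\mathbb Q(q)$ with Cartan matrix $(a_{ij})_{i,j\in I}$. Put
\[
 \mathsf b_i=f_i+q^{-\varsigma}e_{\sigma i}k_i .
\]
These are the bar-conjugates of the generators of the $\imath$-quantum group in \cite{BWW}. For $c=0$ and $I=\{0,1\}$ they generate the $q$-Onsager algebra.

\begin{THEOREM}\label{thmD}
Let $K_0$ be the split Grothendieck group of the graded additive Karoubi envelope of $\Q(M)$. There is an isomorphism $\mathbb Q(q)\otimes_{\mathbb Z[q^{\pm1}]}K_0\cong V(\Lambda)$ which sends $[\one]$ to $v_\Lambda$ and intertwines $B_i$ with $\mathsf b_i$. Moreover, $\dim_q\Hom(\one,B_{i_m}\cdots B_{i_1}\one)$ is the coefficient of $v_\Lambda$ in $\mathsf b_{i_m}\cdots\mathsf b_{i_1}v_\Lambda$.
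\end{THEOREM}

Together with \cite{BSW}, Theorems~\ref{thmA}--\ref{thmC} give the correspondence for locally finite Abelian categories, the cyclotomic isomorphism and the grading over every algebraically closed field. Our proofs do not use \cite{BSW}, and we do not reprove its results. For Brauer algebras in characteristic $0$, a grading was constructed earlier by Li \cite{Li}. Ungraded cyclotomic Brauer algebras without the assumption that $2$ is invertible appear in \cite{GG}. Over $\mathbb C$, Gao and Rui \cite{GR} proved the analogue of Theorem~\ref{thmD} and also identified the indecomposable classes with the $\imath$-canonical basis. We make no such identification in characteristic $2$.

The proof of Theorem~\ref{thmA} has two parts. We first rescale the cups, caps and intertwiner, as is done for the intertwiner in \cite{BK,Rou}. A short calculation gives all relations with at most one crossing. For $c=0$, the key point is that the bubble series satisfies $\omega'=\omega^2$ and is therefore a logarithmic derivative. The quadratic and braid relations are then obtained without expanding them. Their defects intertwine the dots, which forces them to vanish in an inverse limit of cyclotomic quotients. Completions are also the main tool of \cite{BSW}. The use of generating series and their factorization by Hensel's lemma comes from \cite{HKM,SW,GRS}.

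Sections~\ref{sec:AB} and~\ref{sec:U} introduce the two sides, and Section~\ref{sec:wt} constructs the weights. The rescaling is in Section~\ref{sec:gauge} and the inverse limit is in Section~\ref{sec:lim}. Sections~\ref{sec:fwd} and~\ref{sec:bwd} prove Theorem~\ref{thmA} and the basis theorem for $\U_c$. Section~\ref{sec:cyc} proves the other three theorems.

\section{The affine Brauer category}\label{sec:AB}

We number strands from right to left. In a product the right factor acts first and is drawn at the bottom. The symbol $x_k$ is a dot on strand $k$, and $s_k$, $\eta_k$, $\ve_k$ cross, create and remove strands $k,k+1$. We put $\sigma z=z+c$ for any variable $z$. Definition~\ref{defAB} and \S\ref{ss:cb} are over an arbitrary commutative ring. Everywhere else we are over $\kk$ and drop all signs.

\begin{Defn}\label{defAB}
The strict linear monoidal category $\AB_c$ is generated by an object $B$ and morphisms $x:B\to B$, $s:B^2\to B^2$, $\eta:\one\to B^2$, $\ve:B^2\to\one$, with relations
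\begin{gather}
 \ve_2\eta_1=1=\ve_1\eta_2,\qquad (x_1+x_2-c)\eta=0=\ve(x_1+x_2-c),\label{zig}\\
 s_2\eta_1=s_1\eta_2,\qquad \ve_1s_2=\ve_2s_1,\label{fork}\\
 x_2s-sx_1=sx_2-x_1s=1-\eta\ve,\label{slideB}\\
 s\eta=\eta,\qquad s^2=1,\qquad s_1s_2s_1=s_2s_1s_2.\label{reid}
\end{gather}
\end{Defn}

For $c=0$ this is the left-right mirror image of \cite[Definition~1.2]{RS}. If $2$ is invertible, a shift of $x$ by $c/2$ identifies $\AB_c$ with $\AB_0$.

The \emph{rotation} of $T\in\End(B^n)$ is $\rho(T)=\ve_{n+1}T_2\eta_1$, where $T_2$ is $T$ on strands $2,\dots,n+1$. Given \eqref{zig}, the relations \eqref{fork} are equivalent to $\rho(s)=s$. Relations \eqref{zig} and \eqref{fork} alone also give
\begin{equation}\label{curl}
 s\eta=F(x_2)\eta\ \Longrightarrow\ \ve s=\ve F(x_2).
\end{equation}
Indeed, $\ve s=\ve\rho(s)=\ve_1\ve_1s_2\eta_1$ and $\ve_1s_2\eta_1=\ve_2s_1\eta_1=F(\sigma x_1)$. In particular $\ve s=\ve$ in $\AB_c$.

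\subsection{Bubbles and framings}
Let $\AB_c$ act on a Hom-finite category $\M$. Elements of $\End(\mathrm{Id}_\M)$ are called \emph{central}. A central element $z$ acts on $BV$ in two ways: as $z_{BV}$, drawn left of the strand, and as $B(z_V)$, drawn right of it. We write $z_V$ for the latter too. Put
\[
 \langle f\rangle=\ve f(x_1)\eta,\qquad R=(u+x)^{-1},\qquad \bar R=(u+\sigma x)^{-1},\qquad \omega(u)=\langle R\rangle,
\]
expanded in $u^{-1}$. Let $Df(u)=(f(u+c)+f(u))/c$ if $c\ne0$, and $Df=df/du$ if $c=0$. Thus $DR=R\bar R$.

\begin{Lemma}\label{bubbles}
We have $(1+c)D\omega(u)=\omega(u)\omega(\sigma u)$ and
\[
 \omega_{BV}(1+R^2)=\omega_V(1+\bar R^2)+(1+c)cR^2\bar R^2 .
\]
\end{Lemma}
\begin{proof}
By \eqref{slideB}, $R_2s+sR_1=R_1R_2+R_2\eta\ve R_1$, and the same holds with the indices $1,2$ exchanged. The second version gives
\begin{equation}\label{capR}
 \ve R_1s=\ve\bigl((1+\omega)\bar R_1+R_1\bar R_1\bigr).
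\end{equation}
Composing with $\eta$ proves the first claim. Next, $\omega_{BV}=\ve_2R_2\eta_2=\ve_2R_2s_1s_2\eta_1$. Slide $R_2$ through $s_1$, and use \eqref{fork} and \eqref{capR} on the three resulting terms. This gives
\[
 \omega_{BV}=\omega_V+R^2(1+\omega_{BV}+\bar R)+\bar R^2(1+\omega_V+R).
\]
The second claim follows from $R+\bar R=cR\bar R$.
\end{proof}

\begin{Defn}\label{framing}
A central series $L(u)\in u^{-1}\End(\mathrm{Id}_\M)[[u^{-1}]]$ is \emph{rational} if each $L_V$ becomes a polynomial after multiplication by a nonzero element of $\kk[u]$. A \emph{framing} is a rational central series with $\omega=(1+c)L$ and
\begin{equation}\label{L}
 DL(u)=L(u)L(\sigma u),\qquad L_{BV}(1+R^2)=L_V(1+\bar R^2)+cR^2\bar R^2.
\end{equation}
\end{Defn}

Since $x$ has a minimal polynomial on each $BV$, the series $\omega$ is rational. Hence \emph{for $c\ne1$ every action has a unique framing}. For $c\ne0$ put $\Theta=1+cL$. Then \eqref{L} reads
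\begin{equation}\label{Theta}
 \Theta(u)\Theta(\sigma u)=1,\qquad \Theta_{BV}=\Theta_V\,(1+\bar R^2)/(1+R^2).
\end{equation}

\subsection{Cyclotomic Brauer categories}\label{ss:cb}
For a monic polynomial $M$ of degree $\ell$, set
\begin{equation}\label{adm}
 \omega_M(u)=\frac1{M(u)}\Bigl((-1)^\ell M(c-u)-M(u)+\frac{M(u)-M(c-u)}{2u-c}\Bigr).
\end{equation}
The bracket is an integral polynomial in $u$, $c$ and the coefficients of $M$. For $c=0$, \eqref{adm} is the $\mathbf u$-admissibility condition of \cite{AMR,RS}. In characteristic $2$ it becomes $\omega_M=(1+c)DM/M$. Let $\CB(M)$ be the quotient of $\AB_c$ by the left tensor ideal generated by $M(x)$ and the coefficients of $\langle(u-x)^{-1}\rangle-\omega_M(u)$.

A diagram is \emph{reduced} if it has no loops, no arc crosses itself, and any two arcs cross at most once. For each matching of $2n$ boundary points, fix a reduced diagram $\pi$ and one endpoint of each of its $n$ arcs. For a polynomial $K$ in $n$ variables, $K\cdot\pi$ denotes $\pi$ with $K$ evaluated on the dots at these endpoints.

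\begin{Prop}\label{basis}
Over any commutative ring, each morphism space of $\CB(M)$ has as basis the elements $K\cdot\pi$, where $K$ is a monomial with all exponents less than $\ell$.
\end{Prop}
\begin{proof}
Modulo diagrams with fewer dots, a dot slides along its strand up to sign. Undotted strands can be moved freely. So each loop can be brought to the rightmost region and evaluated, and each arc with at least $\ell$ dots can be brought there and reduced by $M$. This proves spanning, without division. Over $\mathbb C$, after shifting the dot, linear independence is \cite[Theorem~C]{RS}. The integral polynomial ring in $c$ and the coefficients of $M$ embeds in $\mathbb C$, so the assertion holds over that ring. The general case follows by base change.
\end{proof}

In particular, $\CB(u)$ is the Brauer category with loop value $1-c$.

\section{The $\imath$-Kac--Moody $2$-category in characteristic two}\label{sec:U}

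\subsection{Labels}
A \emph{function} of $x_1,\dots,x_n$ is a family of power series in $y_1,\dots,y_n$, one for each sequence of \emph{colors} $(i_1,\dots,i_n)\in\kk^n$. On that component $x_k=i_k+y_k$. Thus $\sigma$ changes the color of a variable and fixes $y$. Functions may have central coefficients. They can be evaluated on the dots in any Hom-finite category, with colors corresponding to generalized eigenspaces.

Let $\chi(z,w)$ be $1$ if $z,w$ have the same color and $0$ otherwise. For a function $F$ of one variable, the divided differences
\[
 F[z,w]=\chi(z,w)\frac{F(z)+F(w)}{z+w},\qquad F[z,w,v]=\chi(z,w)\frac{F[z,v]+F[w,v]}{z+w}
\]
are symmetric functions. For $z,w$ of colors $i,j$, put
\[
 Q(z,w)=\begin{cases}0&j=i,\\(z+w+1)^2&j=i+1,\\1&\text{otherwise,}\end{cases}
 \qquad \Pi(z,w,v)=\chi(z,v)\frac{Q(z,w)+Q(v,w)}{z+v}.
\]
So $Q=(y_1+y_2)^2$ on colors $(i,i+1)$, and $\Pi=y_1+y_3$ on colors $(i,i+1,i)$. Both functions are unchanged on reversing the order of the variables, or on applying $\sigma$ to all of them.

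Define $E_k[K]$, linearly in the function $K(t,b)$, by
\[
 E_k[K_1(t)K_2(b)]=K_1(x_{k+1})\,\eta_k\ve_k\,K_2(x_k),\qquad E=E_1 .
\]
Thus $t$ is the left leg of the cup and $b$ is the right leg of the cap. Finally, $\Pi*\eta_1\ve_2$ and $\Pi*\eta_2\ve_1$ denote these endomorphisms of $B^3$ labeled by $\Pi(z,w,v)$, where $z$ is $x_2$ at the top, $v$ is $x_2$ at the bottom, and $w$ is the dot on the through strand.

\subsection{Generators and relations}
If $c=0$, a \emph{weight} is a finitely supported map $\lambda:\kk\to\mathbb F_2$, and $\alpha_j=0$. If $c\ne0$, it is a finitely supported map $\lambda:\kk\to\mathbb Z$ with $\lambda_{\sigma i}=-\lambda_i$, and $(\alpha_j)_i=a_{ij}-a_{\sigma i,j}$. Put $\zeta=0$ if $c=1$ and $\zeta=1$ otherwise.

\begin{Defn}\label{defU}
The objects of $\U_c$ are the weights. The generating $1$-morphisms are $B_i:\lambda\to\lambda-\alpha_i$ for $i\in\kk$. The generating $2$-morphisms are dots $y:B_i\to B_i$, crossings $\psi:B_jB_i\to B_iB_j$, cups $\eta:\one\to B_{\sigma i}B_i$, caps $\ve:B_{\sigma i}B_i\to\one$, and endomorphisms $p_{i,r}$ $(r\geq1)$ of $\one_\lambda$. The last form the \emph{local series}
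\[
 L_i(u)=u^{-1}\Bigl(\lambda_i+\sum_{r\ge1}p_{i,r}u^{-r}\Bigr)\quad(c=0),\qquad
 \Theta_i(u)=u^{-\lambda_i}\Bigl(1+\sum_{r\ge1}p_{i,r}u^{-r}\Bigr)\quad(c\neq0).
\]
We impose
\begin{align}
 dL_i/du&=L_i^2, & L_i^{\rm left}&=L_i^{\rm right} &&(c=0),\label{loc0}\\
 \Theta_i\Theta_{\sigma i}&=1, & \Theta_i^{\rm left}&=(u+y)^{(\alpha_j)_i}\,\Theta_i^{\rm right}&&(c\ne0),\label{loc1}
\end{align}
where left and right refer to the two sides of a strand of color $j$. Put $\Omega_i=L_i$ if $c=0$ and $\Omega_i=\zeta\Theta_i$ if $c\ne0$. Let $F$ be the function whose component of color $i$ is the polynomial part of $\Omega_i(y)$. The remaining relations, read color by color, are \eqref{zig}, \eqref{fork} with $\psi$ for $s$, and
\begin{align}
 \langle y^r\rangle_i&=\text{the coefficient of $u^{-r-1}$ in }\Omega_i(u)\qquad(r\ge0),\label{U1}\\
 \psi y_1+y_2\psi=\psi y_2+y_1\psi&=\chi(x_1,x_2)+E[\chi(t,b)],\label{U2}\\
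 \psi\eta&=F(x_2)\eta,\label{U3}\\
 \psi^2&=Q(x_1,x_2)+E\bigl[F[t,\sigma b]\bigr],\label{U4}\\
 \psi_1\psi_2\psi_1+\psi_2\psi_1\psi_2&=\Pi(x_1,x_2,x_3)+\Pi*\eta_1\ve_2+\Pi*\eta_2\ve_1\label{U5}\\
 &\qquad+E_1\bigl[F[t,\sigma b,\sigma x_3]\bigr]+E_2\bigl[F[t,\sigma b,x_1]\bigr].\notag
\end{align}
Here $\langle y^r\rangle_i$ is the bubble whose right half has color $i$. In a term $E_k[\,\cdot\,]$, the coefficients of $F$ lie in the region between the cup and the cap.
\end{Defn}

These relations are modeled on those of \cite{BWW}. We have removed the signs and written the bubble relations without denominators. Note that $F=0$ for $c\in\{0,1\}$.

Put $\deg y=2$, $\deg p_{i,r}=2r$, and $\deg\psi=-a_{ij}$ on colors $i,j$. A cup or cap with right leg of color $i$ and outer region of weight $\lambda$ has degree
\[
 d_i(\lambda)=0\quad(c=0),\qquad d_i(\lambda)=1+\varsigma-\lambda_i\quad(c\ne0).
\]
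We have $d_i(\lambda)+d_{\sigma i}(\lambda)=2-a_{i,\sigma i}$ and $d_i(\lambda-\alpha_j)=d_i(\lambda)+a_{ij}-a_{\sigma i,j}$. For $c\ne0,1$, the component of $F$ of color $i$ has degree $-2\lambda_i$. These identities show that all relations are homogeneous.

\begin{Defn}
A $2$-representation of $\U_c$ on a Hom-finite category $\M=\bigoplus_\lambda\M_\lambda$ is \emph{nilpotent} if, for each object $V$:
\begin{enumerate}
\item $B_iV=0$ for almost all $i$, and $y$ is nilpotent on every $B_iV$;
\item the local series at $V$ are Laurent polynomials, and almost all are trivial ($L_i=0$ or $\Theta_i=1$).
\end{enumerate}
\end{Defn}
For $c\ne1$, condition (2) follows from (1), \eqref{U1} and \eqref{loc1}. We write $B=\bigoplus_iB_i$, and put $x=i+y$ on $B_i$.

\subsection{Cyclotomic quotients}
From now on $Z$ denotes a finite-dimensional commutative local $\kk$-algebra with maximal ideal $\mathfrak m$. By Hensel's lemma a monic $M\in Z[u]$ factors uniquely as $\prod_iM_i(u+i)$, with $M_i$ monic and $M_i\equiv u^{\Lambda_i}\bmod\mathfrak m$. The \emph{local series of $M$} are $DM_i/M_i$ if $c=0$, and $M_{\sigma i}/M_i$ if $c\ne0$. They determine a weight $\lambda^M$. Let $\Q(M)$ be the quotient of the $Z$-linear principal $2$-representation generated by $\one=\one_{\lambda^M}$ in which $M_i(y)=0$ on $B_i\one$ for all $i$, and the local series at $\one$ are those of $M$. For $Z=\kk$ these relations are homogeneous.

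We pass to the additive Karoubi envelopes of $\CB(M)$ and $\Q(M)$ whenever sums or summands are needed.

\section{Eigenspaces and weights}\label{sec:wt}

Both dot-sliding relations are instances of one formula. Put
\[
 A_{\rm B}(z,w)=\frac1{z+w},\qquad A_{\rm U}(z,w)=\frac{\chi(z,w)}{z+w}.
\]
These have poles along $z=w$, but their sum is a function. Write $f^s(x_1,x_2)=f(x_2,x_1)$.

\begin{Lemma}\label{slide}
Assume \eqref{zig}, and consider the identity
\begin{equation}\label{star}
 \psi f+f^s\psi=A(x_1,x_2)(f+f^s)+E\bigl[A(t,b)\bigl(f(b,\sigma b)+f(t,\sigma t)\bigr)\bigr]\quad\text{for all }f.
\end{equation}
For $A=A_{\rm B}$ it is equivalent to \eqref{slideB} for $s=\psi$. For $A=A_{\rm U}$ it holds if and only if $\psi$ exchanges the two colors and satisfies \eqref{U2}.
\end{Lemma}
\begin{proof}
The stated relations are \eqref{star} for $f=x_1,x_2$, respectively for the color idempotents and $f=y_1,y_2$. As operators in $f$, both sides satisfy $S(fh)=S(f)h+f^sS(h)$. This gives \eqref{star} for polynomials. It extends to functions when the dots $y$ are nilpotent.
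\end{proof}

\begin{Lemma}\label{local}
Let $B$ be an endofunctor of a Hom-finite category $\M$ and let $x\in\End(B)$. The formulas
\[
 L(u)=\sum_iL_i(u+i)\quad(c=0),\qquad 1+cL(u)=\prod_i\Theta_i(u+i)\quad(c\ne0)
\]
give a bijection between the following data:
\begin{enumerate}
\item a rational central series $L$ satisfying \eqref{L};
\item a decomposition $\M=\bigoplus_\lambda\M_\lambda$ and central local series satisfying \eqref{loc0} or \eqref{loc1}, which on each object are Laurent polynomials, almost all trivial.
\end{enumerate}
The generalized $j$-eigenspace functor $B_j$ of $x$ sends $\M_\lambda$ to $\M_{\lambda-\alpha_j}$.
\end{Lemma}
\begin{proof}
The coefficients of $L_V$ generate a finite product of algebras $Z$, and we work in each factor. For $c=0$, the $L_i$ are the principal parts of $L$. Differentiation and squaring respect the partial fraction decomposition, so \eqref{L} is equivalent to \eqref{loc0}. In particular each residue $\lambda_i$ is idempotent.

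For $c\ne0$, clear the denominator of $\Theta$ and apply Hensel's lemma. This gives a unique factorization with $\Theta_i\in u^{-\lambda_i}(1+u^{-1}\mathfrak m[u^{-1}])$. Conversely, Laurent polynomials with leading coefficient $1$ and $\Theta_i\Theta_{\sigma i}=1$ are of this form. On $B_jV$ we have $1+R^2=\prod_i(u+i+y)^{-a_{ij}}$. By uniqueness, \eqref{Theta} is therefore equivalent to \eqref{loc1}.

Uniqueness applied to $V\oplus W$ shows that the local series and weight idempotents commute with every morphism $V\to W$. The last assertion follows by comparing leading terms.
\end{proof}

\begin{Lemma}\label{poly}
Suppose given Laurent polynomials $L_i$ or $\Theta_i$ over $Z$, of the form in Definition~\ref{defU} and trivial outside a saturated set $I$. Assume the first identity of \eqref{loc0} or \eqref{loc1}. Then they are the local series of some $M$ with $M_i=1$ for $i\notin I$. The $M_i$ with $i\in I$ can be chosen divisible by any given power of $u$.
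\end{Lemma}
\begin{proof}
Let $N$ be large. For $c\ne0$, take $M_i=u^N$ and $M_{\sigma i}=u^N\Theta_i$ for one $i$ in each $\sigma$-orbit of $I$. For $c=0$, the identity says $p_{i,2r}=p_{i,r}^2$, so the $p_{i,r}$ are nilpotent. The series $\nu=L_i+\lambda_i/u$ satisfies $D\nu=\nu^2$, whence $D(1+u\nu)=\nu(1+u\nu)$. Take $M_i=u^{2N+\lambda_i}(1+u\nu)$ with $\lambda_i\in\{0,1\}$.
\end{proof}

\begin{Lemma}\label{examples}
Let $I$ be saturated, with $M_i=1$ for $i\notin I$. Then $\CB(M)$ has a framing with $L_\one=DM/M$, and $\Q(M)$ is a nilpotent $2$-representation. In both, only colors in $I$ occur.
\end{Lemma}
\begin{proof}
The category $\CB(M)$ is Hom-finite by Proposition~\ref{basis}. The framing needs an argument only for $c=1$. Then $\omega=0$ everywhere by Lemma~\ref{bubbles}. On $B^n$ put
\[
 \Theta=\frac{M(\sigma u)}{M(u)}\prod_{k=1}^n\frac{1+\bar R_k^2}{1+R_k^2}.
\]
The product is symmetric, and the factors for $x_k$ and $x_{k+1}=\sigma x_k$ cancel. So it commutes with cups and caps, and with crossings by \eqref{star}.

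Suppose that $x_k$ has colors in $I$. Let $e$ be the idempotent for colors $i\in I$, $j\notin I$ on strands $k,k+1$. Then $e^s=0$ and $j\ne i,\sigma i$. So \eqref{star} gives $s_kfe=A_{\rm B}fe$ for all $f$, and $e=s_k^2e=A_{\rm B}^2e$. Since $j\ne i+1$, we get $e=0$.

For $\Q(M)$, assume inductively that $y$ is nilpotent on all $B_iV$ and that $B_iV=0$ for $i\notin I$. Consider $B_jB_iV$ with $i\in I$, and call the two new strands $1,2$. If $j\notin I$, then $1=\psi^2$ factors through $B_iB_jV=0$. For large $N$, \eqref{star} and \eqref{U4} give
\[
 y_2^N\psi=\chi h,\qquad y_2^NQ=\chi h\psi,\qquad\text{where }h=\textstyle\sum_{a+a'=N-1}y_1^ay_2^{a'}.
\]
For $i\ne j$ we get $y_2^NQ=0$. For $i=j$ we get $h\psi=0$, so $h^2=y_2^Nh\psi=0$. In both cases $y_2$ is nilpotent, because $y_1$ is. The condition on local series follows from \eqref{loc0} or \eqref{loc1}. Hom-finiteness follows from the spanning statement of Lemma~\ref{straight}, whose proof uses only the defining relations.
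\end{proof}

\begin{Cor}\label{reduce}
Let $V$ be an indecomposable object of a framed $\AB_c$-action, respectively of a nilpotent $2$-representation, on $\M$. For some $Z$ and $M$ there is a functor from $\CB(M)$, respectively $\Q(M)$, to $\M$ which sends $\one$ to $V$ and respects the generators and local series.
\end{Cor}
\begin{proof}
Let $Z\subset\End(V)$ be generated by the coefficients of the local series. Lemma~\ref{poly} provides $M$ with these local series and with $M_i(y)=0$ on $B_iV$ for all $i$. The local series at $B^nV$ are determined by those at $V$.
\end{proof}

\section{Generating natural transformations}\label{sec:gauge}

Let $A$ be $A_{\rm B}$ or $A_{\rm U}$. An \emph{$A$-structure} on a Hom-finite category is a tuple $(B,x,\eta,\ve,\psi)$ satisfying \eqref{zig}, \eqref{star} and $\rho(\psi)=\psi$.

\subsection{Symbols}
Let $G$ be a function of two variables. Let $\beta$ and $K$ be functions with possible poles along the diagonal, such that $\beta+GA$ and $K(t,b)+G(\sigma t,t)A(t,b)$ have no poles. Define the natural transformation
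\[
 [G;\beta;K]=G(x_1,x_2)\psi+(\beta+GA)(x_1,x_2)+E\bigl[K+G(\sigma t,t)A\bigr].
\]
Thus $\psi=[1;A;A]$, $1=[0;1;0]$ and $\eta\ve=[0;0;1]$.

\begin{Lemma}\label{symbol}
For any function $f(x_1,x_2)$,
\[
 f\,[G;\beta;K]=[fG;\,f\beta;\,f(\sigma t,t)K],\qquad [G;\beta;K]\,f=[Gf^s;\,\beta f;\,Kf(b,\sigma b)].
\]
If $G$ and $\beta$ have coefficients in $\kk$, then
\[
 \rho[G;\beta;K]=[G(x_2,\sigma x_1);\,K(\sigma x_2,\sigma x_1);\,\beta(t,b)],
\]
where the central coefficients of $K$ now lie between the two strands.
\end{Lemma}
\begin{proof}
The first formula is the definition, and the second is \eqref{star}. The third holds for $\psi$. It holds for functions and for the elements $E[K]$ by \eqref{zig}. Rotation turns left multiplication by $f$ into multiplication by $f(x_2^{\rm top},\sigma x_2^{\rm bottom})$. By the first two formulas, this multiplies the three entries by $f(x_2,\sigma x_1)$, $f(x_2,\sigma x_2)$ and $f(t,b)$. So the third formula also holds for $G\psi$, and hence in general.
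\end{proof}

\subsection{Rescaling}
Let $g(z,w)$ be an invertible function over $\kk$, and let $\xi(z)$ be an invertible function with central coefficients. Put $r(z,w)=g(w,\sigma z)/g(z,w)$, and assume
\begin{equation}\label{gauge}
 g(z,z)=1,\qquad r(z,w)r(z,\sigma w)=1,\qquad \xi_{BV}(z)=\xi_V(z)\,r(z,x).
\end{equation}
Then $\xi(x)$ is an automorphism of $B$. On the two strands of $B^2$ it acts as $\xi_1=\xi(x_1)$ and $\xi_2=\xi(x_2)r(x_2,x_1)$, with all coefficients in the rightmost region. Let $A'$ be either of the two kernels. Define
\begin{equation}\label{new}
 \eta'=\xi_1\eta,\qquad \ve'=\ve\,\xi_2^{-1},\qquad \psi'=[g;A';A'm],\qquad m(t,b)=\frac{\xi(\sigma t)}{\xi(\sigma b)\,r(\sigma b,b)}.
\end{equation}
The poles cancel, because $g(z,z)=1$ and $m(t,t)=g(\sigma t,t)$. A prime on $E$, $\rho$ or $\langle\,\cdot\,\rangle$ refers to $\eta',\ve'$. In particular $E'[K]=E[Km]$. Put
\[
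 h(z,w)=g(z,w)\frac{\xi(w)}{\xi(z)},\qquad \theta(t)=h(\sigma t,t),\qquad \kappa(t)=(A'+hA)(\sigma t,t).
\]
Since $A'+hA$ has no pole, $\kappa$ is defined even when $c=0$. In what follows, $\langle A(t,b)\rangle$ is the bubble in the variable $b$. At each color of $t$ and on each object, it is a Laurent series.

\begin{Prop}\label{rescale}\leavevmode
\begin{enumerate}
\item The tuple $(B,x,\eta',\ve',\psi')$ is an $A'$-structure.
\item Rescaling it by $g^{-1},\xi^{-1}$, with target kernel $A$, returns the original structure.
\item If $\psi\eta=F(x_2)\eta$, then $\psi'\eta'=F'(x_2)\eta'$ for a function $F'$ such that
\begin{equation}\label{trans}
 F'(t)+\langle A'(t,b)\rangle'=\theta(t)\bigl(F(t)+\langle A(t,b)\rangle\bigr)+\kappa(t).
\end{equation}
\end{enumerate}
\end{Prop}
\begin{proof}
The relations \eqref{zig} are preserved, since $\xi(x)$ is an automorphism of $B$ commuting with $x$. Lemma~\ref{symbol} gives \eqref{star} for $\psi'$, $A'$ and $E'$. With \eqref{gauge}, it also gives
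\[
 \rho(\psi')=\Bigl[g(x_2,\sigma x_1);\ A'\,\frac{\xi(x_2)r(x_2,x_1)}{\xi(x_1)};\ A'\Bigr].
\]
Now $\rho'(\psi')=\xi_1\rho(\psi')\xi_2^{-1}$. This multiplies the three entries by $r(x_1,x_2)^{-1}$, $\xi_1/\xi_2$ and $m$, so it equals $\psi'$. This proves (1). By \eqref{new}, the symbols of the new structure satisfy $[G;\beta;K]'=[Gg;\beta;Km]$, which gives (2).

For (3), note that $\xi_1^{-1}\psi'\xi_1=[h;A';A'\theta(b)]$. Applying this to $\eta$ gives the curl relation with
\[
 F'(t)=\theta(t)F(t)+\kappa(t)+\bigl\langle A'(t,b)\theta(b)+\theta(t)A(t,b)\bigr\rangle .
\]
This is \eqref{trans}, because $\langle f\rangle'=\langle\theta f\rangle$.
\end{proof}

\subsection{The choice of rescaling}
Let $L$ be as in Lemma~\ref{local}. Define an invertible function $\gamma(z)$ to be $(z+1)^{-1}$ at color $0$, $z$ at color $1$, and $z/(z+1)$ at all other colors. Then
\begin{equation}\label{gamma}
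 \gamma(z+w)^2(1+A_{\rm B}^2)=Q+A_{\rm U}^2 .
\end{equation}
Let $z=i+y$ have color $i$. For $c=0$, set
\[
 g(z,w)=\gamma(z+w),\qquad \xi(z)=1+y\,\nu(z),\qquad \nu(z)=\sum_{j\ne i}L_j(z+j).
\]
For $c\ne0$, fix $\sg:\kk\to\{\pm1\}\subset\mathbb Z$ with $\sg(\sigma i)=-\sg(i)$, and apply it to variables through their colors. Put $\varrho(z,w)=\gamma(z+w+c)/\gamma(z+w)$ and $\phi(z)=\prod_{j\ne i}\Theta_j(z+j)^{-1}$. Set
\[
 g(z,w)=\gamma(z+w)\,\varrho(z,w)^{(\sg w-\sg z)/2},\qquad
 \xi(z)=\begin{cases}\gamma(c)\phi(z)&\sg z=1,\\1&\sg z=-1.\end{cases}
\]

\begin{Lemma}\label{choice}
These functions satisfy \eqref{gauge} and $g(z,w)g(w,z)=\gamma(z+w)^2$. For $A=A_{\rm B}$, $A'=A_{\rm U}$ and $t=i+y$, we have
\begin{equation}\label{key}
 \theta(t)\bigl(1+(1+c)L(t)\bigr)+\kappa(t)=\Omega_i(y).
\end{equation}
\end{Lemma}
\begin{proof}
The values of $g(z,z)$ and $g(z,w)g(w,z)$ are immediate. Let $c=0$. Then $r=1$, and $\xi$ slides freely by \eqref{loc0}. Also $\theta=1$. From $D\nu=\nu^2$ we get $D\xi=\nu\xi$. The function $\kappa$ is the value of $(1+h(z,w))/(z+w)$ at $z=w=t$, so
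\[
 \kappa=(D\gamma)(0)+D\xi/\xi=1+\nu .
\]
The left side of \eqref{key} is thus $L(t)+\nu(t)=L_i(y)$.

Let $c\ne0$. The function $\varrho$ is symmetric, and is inverted by applying $\sigma$ to one variable. Hence $r=\varrho^{1+\sg z}$. For $z$ of color $i$ and $x=l+y$ of color $l$, we have $\gamma(z+x)^2=\prod_{j\ne i}(z+j+y)^{a_{jl}}$. So \eqref{loc1} gives $\phi_{BV}(z)=\phi_V(z)\varrho(z,x)^2$, which proves \eqref{gauge}. Next, $g(\sigma t,t)=\gamma(c)^{1-\sg t}$ and $\phi(t)\phi(\sigma t)=1$. Therefore $\theta=\gamma(c)\phi$ for both signs, and $\kappa=\theta/c$. The left side of \eqref{key} is
\[
 \gamma(c)\,\frac{1+c}{c}\,\phi(t)\Theta(t)=\zeta\,\Theta_i(y).\qedhere
\]
\end{proof}

\section{Limits of cyclotomic quotients}\label{sec:lim}

\begin{Lemma}\label{straight}
In $\AB_c$ or $\U_c$, a diagram with polynomial labels and $k$ crossings is a sum of elements $K\cdot\pi$. Here $\pi$ has at most $k$ crossings, and the coefficients of $K$ are polynomials in the bubbles or in the $p_{i,r}$, placed in the rightmost region. Modulo fewer crossings, labels slide along strands and triangle moves are valid.
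\end{Lemma}
\begin{proof}
This is the usual straightening; compare \cite{KL,BWW}. Curl removals, bigon removals and triangle moves turn any planar diagram into the chosen reduced one together with crossing-free loops. None of these moves adds a crossing. By the defining relations and \eqref{star}, each move, and each slide of a label, is valid up to labeled diagrams with fewer crossings. An innermost crossing-free loop is central. It is moved to the rightmost region by Lemma~\ref{bubbles}, or by \eqref{U1} and \eqref{loc0}--\eqref{loc1}. Now induct on the numbers of crossings and loops.
\end{proof}

Fix $M\in Z[u]$ and a saturated set $I$ as in Lemma~\ref{examples}. Put
\[
 p(u)=\prod_{i\in I}(u+i)^2,\qquad M^{(N)}=Mp^N .
\]
All $M^{(N)}$ have the same local series. So there are quotient functors $\CB(M^{(N+1)})\to\CB(M^{(N)})$ and $\Q(M^{(N+1)})\to\Q(M^{(N)})$, compatible with the formulas of Section~\ref{sec:gauge}. Let $\widehat{\CB}$ and $\widehat\Q$ be the categories whose morphism spaces are the inverse limits. Let $P_n=\prod_{I^n}Z[[y_1,\dots,y_n]]$.

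\begin{Prop}\label{limit}
A morphism of $\widehat{\CB}$ with $2n$ boundary points is uniquely of the form $\sum_\pi K_\pi\cdot\pi$ with $K_\pi\in P_n$.
\end{Prop}
\begin{proof}
By adjunction we may consider morphisms $\one\to B^{2n}$. Let $H$ be this morphism space in the $Z$-linear category in which we impose $\omega=\omega_M$ on the right, but no polynomial relation. Applying Proposition~\ref{basis} to all $M^{(N)}$ shows that $H=\bigoplus_\pi Z[z_1,\dots,z_n]\cdot\pi$. Let $H_N$ be the kernel of the surjection from $H$ to the morphism space in $\CB(M^{(N)})$.

In any ring of labels, let $\mathfrak p$ be the ideal generated by the values of $p$ on the variables. The $\mathfrak p$-adic completion of $Z[z_1,\dots,z_n]$ is $P_n$. It suffices to show that the subspaces $H_N$ and $H^{r}=\bigoplus_\pi\mathfrak p^r\cdot\pi$ define the same topology. By Lemma~\ref{examples}, each $H_N$ contains some $H^{r}$.

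For the converse we first describe $H_N$. For each $\pi$, choose a permutation diagram $w_\pi$ taking the matching of $n$ side-by-side cups to that of $\pi$. Set
\[
 T_\pi(f)=w_\pi\,f(x_1,x_3,\dots,x_{2n-1})\,\eta^{\otimes n}.
\]
Induction on the number of dots shows that the $T_\pi(f)$, for monomials $f$, form a basis of $H$. Each of the cups borders the rightmost region. Hence $T_\pi(f)\in H_N$ when $f$ lies in the ideal generated by the $M^{(N)}(z_k)$. These elements span $H_N$, by the rank given in Proposition~\ref{basis}. Thus $H_N\subset\sum_\pi T_\pi(\mathfrak p^N)$, and it remains to show that each $T_\pi$ is $\mathfrak p$-adically continuous.

Straightening writes $T_\pi$ as a finite sum of finite composites of three kinds of operations on labels, independent of $f$.
\begin{enumerate}
\item Identification of variables, possibly composed with $\sigma$. This preserves $\mathfrak p^r$, because $p(\sigma u)=p(u)$.
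\item The divided differences in \eqref{star}. They send $\mathfrak p^r$ into $\mathfrak p^{r-1}$ by the Leibniz rule.
\item Evaluation of a loop, $f\mapsto[f(u)\,\omega_{B^m}(u)]_{u^{-1}}$.
\end{enumerate}
By Lemma~\ref{bubbles}, the third operation kills all multiples of
\[
 d(u)=M(u)\prod_{k\le m}(u+x_k+1)^2(u+\sigma x_k)^2 .
\]
The polynomial $M$ divides a power of $p$, and each displayed linear factor divides $p(u)+p(x_k)$. So for some $C$ we have $p(u)^{Cr}\in(d)+(p(x_1),\dots,p(x_m))^r$ for all $r$. The third operation is therefore continuous as well.
\end{proof}

In particular, any sum of the summands $P_n\cdot\pi$ is closed. Membership in it can thus be tested in the quotients $\CB(M^{(N)})$.

\begin{Cor}\label{vanish}
Let $X=\sum K_\pi\cdot\pi$ be a nonzero endomorphism of $B^n$ in $\widehat{\CB}$ with $x_lX=Xx_k$. If $\pi$ has the most crossings among the diagrams with $K_\pi\neq0$, then $\pi$ joins bottom point $k$ to top point $l$.
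\end{Cor}
\begin{proof}
Otherwise these points lie on distinct arcs. By Lemma~\ref{straight}, the coefficient of $\pi$ in $x_lX+Xx_k$ is, on each color component, $K_\pi\,(y_a+y_{a'}+\text{constant})$ with $a\neq a'$. The second factor is not a zero divisor in $Z[[y_1,\dots,y_n]]$, a contradiction.
\end{proof}

\section{From affine Brauer actions to $\imath$-Kac--Moody $2$-representations}\label{sec:fwd}

Take a framed $\AB_c$-action on a Hom-finite category. Rescale it from $A_{\rm B}$ to $A_{\rm U}$ using the functions of Lemma~\ref{choice}. In this section $\eta,\ve,\psi,E,\rho$ refer to the \emph{new} structure, and $s$ is the Brauer crossing.

\begin{Lemma}\label{easy}
All defining relations of $\U_c$ other than \eqref{U4} and \eqref{U5} hold.
\end{Lemma}
\begin{proof}
Lemmas~\ref{slide} and~\ref{local} and Proposition~\ref{rescale}(1) give all of them except \eqref{U1} and \eqref{U3}. The Brauer curl is $1$, and $\langle A_{\rm B}(t,b)\rangle=(1+c)L(t)$. By \eqref{trans} and \eqref{key}, the new curl $F'$ satisfies $F'+\sum_r\langle y^r\rangle_i\,y^{-r-1}=\Omega_i(y)$ at color $i$. The negative and nonnegative powers of $y$ give the two remaining relations.
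\end{proof}

Let $X_2$ and $X_3$ be the differences of the two sides of \eqref{U4} and \eqref{U5}. By Corollary~\ref{reduce}, it suffices to prove their vanishing at the object $\one$ of $\widehat{\CB}$, for all $Z$ and $M$.

\begin{Lemma}[Quadratic relation]\label{quad}
$X_2=0$.
\end{Lemma}
\begin{proof}
The elements $E[K]$ form an ideal in the algebra which they generate together with $s$ and the functions. Modulo this ideal, $s$ obeys the relations of the completed degenerate affine Hecke algebra. That algebra is free over the functions, so we may compute in it after inverting $x_1+x_2$. There $\Phi=s+A_{\rm B}$ satisfies $\Phi f=f^s\Phi$ and $\Phi^2=1+A_{\rm B}^2$, while $\psi=g\Phi+A_{\rm U}$. By \eqref{gamma}, $\psi^2=gg^s\Phi^2+A_{\rm U}^2=Q$. Hence $X_2$ has the form $E[K]$.

Let $e=E[\chi(t,b)]$. Relations \eqref{U2}, \eqref{U3} and \eqref{curl} give
\[
 \psi^2y_1+y_1\psi^2=\psi e+e\psi=E\bigl[\chi(t,\sigma b)\bigl(F(t)+F(\sigma b)\bigr)\bigr].
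\]
This is also the commutator of $y_1$ with $E[F[t,\sigma b]]$. Every term of $X_2$ preserves the color of strand $1$, so $X_2$ commutes with $x_1$. Now apply Corollary~\ref{vanish}.
\end{proof}

\begin{Lemma}[Braid relation]\label{braid}
$X_3=0$.
\end{Lemma}
\begin{proof}
\emph{Step 1: $X_3$ commutes with $x_2$.}
Every term preserves the color of strand $2$, so it suffices to treat $y_2$. Put $\chi_k=\chi(x_k,x_{k+1})$ and $e_k=E_k[\chi(t,b)]$. By \eqref{U2}, the commutator of $y_2$ with the left side of \eqref{U5} is
\[
 \psi_1\psi_2(\chi_1+e_1)+(\chi_1+e_1)\psi_2\psi_1+\psi_2\psi_1(\chi_2+e_2)+(\chi_2+e_2)\psi_1\psi_2 .
\]
The terms with $\chi_k$ cancel in pairs. Write $e_k=\sum_j\eta_k^j\ve_k^j$, where $j$ is the color of the left leg of the cup and of the right leg of the cap. By \eqref{fork}, what remains is
\[
 \sum_j\bigl(\psi_1^2\eta_2^j\ve_1^j+\eta_1^j\ve_2^j\psi_1^2+\psi_2^2\eta_1^j\ve_2^j+\eta_2^j\ve_1^j\psi_2^2\bigr).
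\]
Insert \eqref{U4}, which holds at every object by Lemma~\ref{quad}. Let $z,v$ be $x_2$ at the top and bottom, and let $w$ be the dot on the through strand. The $Q$-terms give each of $\eta_1\ve_2$ and $\eta_2\ve_1$ the label
\[
 \chi(z,v)\bigl(Q(z,w)+Q(v,w)\bigr)=(z+v)\,\Pi(z,w,v).
\]
After straightening a zigzag, the $F$-terms of the first two summands give
\[
 E_1\bigl[\chi(\sigma b,\sigma x_3)F[t,\sigma x_3]+\chi(t,\sigma x_3)F[\sigma b,\sigma x_3]\bigr]
 =E_1\bigl[(t+\sigma b)F[t,\sigma b,\sigma x_3]\bigr].
\]
Those of the last two give the same expression with $E_2$ and $x_1$ in place of $E_1$ and $\sigma x_3$. Together these are the commutator of $y_2$ with the right side of \eqref{U5}.

\emph{Step 2: $\rho(X_3)=X_3$.}
By \eqref{fork}, rotation exchanges $\psi_1\psi_2\psi_1$ and $\psi_2\psi_1\psi_2$. The five terms on the right of \eqref{U5} are the five noncrossing matchings of a hexagon. Three consist of parallel arcs, labeled by $\Pi$ read across the arcs. Rotation permutes them, because $\Pi(z,w,v)=\Pi(\sigma v,\sigma w,\sigma z)$. In the other two, all arcs border one region, and the label is $F[\cdot,\cdot,\cdot]$ with each dot read so that this region lies on its left. Rotation exchanges these two.

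\emph{Step 3: conclusion.}
Rotating Step~1 gives $x_{4-k}X_3=X_3x_k$ for $k=1,2,3$. Modulo diagrams with at most two crossings,
\[
 X_3\equiv g(x_1,x_2)g(x_1,x_3)g(x_2,x_3)\,(s_1s_2s_1+s_2s_1s_2)=0 .
\]
If $X_3\ne0$, Corollary~\ref{vanish} says that its leading diagram joins $k$ to $4-k$ for all $k$. That diagram has three crossings, a contradiction.
\end{proof}

Lemmas~\ref{local} and~\ref{easy}--\ref{braid} prove the following.

\begin{Theorem}\label{forward}
The formulas \eqref{new} turn every framed $\AB_c$-action on a Hom-finite category into a nilpotent $2$-representation of $\U_c$.
\end{Theorem}

\section{From $\imath$-Kac--Moody $2$-representations to affine Brauer actions}\label{sec:bwd}

Apply Theorem~\ref{forward} to $\CB(M)$. The local series at $\one$ are those of $M$, and $M(x)$ is a unit multiple of $M_i(y)$ on $B_i\one$. We obtain a functor $\Q(M)\to\CB(M)$, and in the limit a functor $\widehat\Q\to\widehat{\CB}$. Let $\pi'$ be the diagram $\pi$ drawn with the generators of $\U_c$, summed over all colorings by $I$.

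\begin{Prop}\label{limitQ}
A morphism of $\widehat\Q$ with $2n$ boundary points is uniquely of the form $\sum_\pi K_\pi\cdot\pi'$ with $K_\pi\in P_n$. The functor $\widehat\Q\to\widehat{\CB}$ is fully faithful.
\end{Prop}
\begin{proof}
Consider the maps
\[
 \textstyle\bigoplus_\pi P_n\longrightarrow\Hom_{\widehat\Q}\longrightarrow\Hom_{\widehat{\CB}} .
\]
The first is surjective at each finite level by Lemmas~\ref{examples} and~\ref{straight}. Its source is linearly compact, so it is surjective. By \eqref{new} and Lemma~\ref{straight}, the image of $K\cdot\pi'$ is $U_\pi K\cdot\pi$ plus diagrams with fewer crossings. Here $U_\pi\in P_n$ is a product of values of $g^{\pm1}$ and $\xi^{\pm1}$, hence a unit. The composite is thus bijective by Proposition~\ref{limit}, and so both maps are bijective.
\end{proof}

\begin{Theorem}\label{backward}
Rescaling by $g^{-1},\xi^{-1}$ from $A_{\rm U}$ to $A_{\rm B}$ turns every nilpotent $2$-representation of $\U_c$ into a framed $\AB_c$-action.
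\end{Theorem}
\begin{proof}
Lemma~\ref{local} provides a series $L$ satisfying \eqref{L}. Proposition~\ref{rescale} gives \eqref{zig}--\eqref{slideB} and a curl relation $s\eta=F_{\rm B}(x_2)\eta$. The inverse rescaling has $\theta^{-1}$ and $\theta^{-1}\kappa$ in place of $\theta$ and $\kappa$. So \eqref{trans}, \eqref{U1} and \eqref{key} give
\[
 F_{\rm B}(t)+\omega(t)=\theta^{-1}(\Omega_i+\kappa)=1+(1+c)L(t)
\]
at every color $i$. The rational series $\omega$ and $(1+c)L$ vanish at infinity and have the same principal parts. Hence they are equal, and $F_{\rm B}=1$.

It remains to prove $s^2=1$ and the braid relation. By Corollary~\ref{reduce} it suffices to do so in $\widehat\Q$. By Proposition~\ref{rescale}(2), the functor $\widehat\Q\to\widehat{\CB}$ sends the new $s$ to the Brauer crossing. This functor is faithful by Proposition~\ref{limitQ}, so both relations hold.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
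Theorems~\ref{forward} and~\ref{backward} give the two constructions. Up to the identification $B\cong\bigoplus_iB_i$, they are mutually inverse by Lemma~\ref{local} and Proposition~\ref{rescale}(2). For $c\ne1$, framings exist and are unique by Lemma~\ref{bubbles}.
\end{proof}

\begin{rem}\label{sharp}
Let $c=1$. For any monic $f\in\kk[u]$, multiplying $\Theta$ by $f(u+1)/f(u)$ gives another framing of the same action. The choice $f=u$ increases $\lambda_0$ by $1$ on every nonzero object. So the unframed action does not determine the $2$-representation.
\end{rem}

The same argument gives a basis theorem for $\U_c$. Let $\Gamma$ be the polynomial algebra on the $p_{i,r}$ with $r$ odd if $c=0$, and on those with $\sg i=1$ if $c\ne0$.

\begin{Cor}
Each $2$-morphism space of $\U_c$ is a free module over $\Gamma$, acting in the rightmost region. A basis consists of the reduced diagrams with the given boundary colors, labeled by monomials in the dots $y$ at the chosen endpoints.
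\end{Cor}
\begin{proof}
Spanning follows from Lemma~\ref{straight} and \eqref{loc0}--\eqref{loc1}. Suppose given a linear relation whose coefficients have degree at most $d$. Choose a saturated $I$ containing all colors involved and the support of the rightmost weight. Let $Z$ be the quotient of $\Gamma$ by the elements of degree greater than $d$ and the generators with color outside $I$. By Lemma~\ref{poly}, the images of the local series come from some $M\in Z[u]$. Proposition~\ref{limitQ} shows that the coefficients of the relation vanish in $Z$, hence in $\Gamma$.
\end{proof}

\section{The cyclotomic isomorphism and the grading}\label{sec:cyc}

\begin{proof}[Proof of Theorems~\ref{thmB} and~\ref{thmC}]
We have already constructed a functor $\Q(M)\to\CB(M)$. By Lemma~\ref{examples} and Theorem~\ref{backward}, $\AB_c$ acts on $\Q(M)$. At $\one$ we have $M(x)=0$ and $\omega=(1+c)DM/M$. This gives a functor $\CB(M)\to\Q(M)$, which respects the framings. By Proposition~\ref{rescale}(2), both composites fix all generators. Writing $B_\bi=B_{i_m}\cdots B_{i_1}\one$, we obtain
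\[
 \bigoplus_{m,n}\Hom_{\CB(M)}(B^m,B^n)\cong\bigoplus_{\bi,\bj}\Hom_{\Q(M)}(B_\bi,B_\bj).
\]
For $Z=\kk$ the right side is graded. The Brauer algebras are the case $M=u$, $c=1+\delta$.
\end{proof}

Now let $Z=\kk$ and $\ell=\deg M$. Let $\mathsf R_n$ be the cyclotomic quiver Hecke algebra on $n$ strands with colors $I$, polynomials $Q$ and highest weight $\Lambda$. Let $\mathsf G$ be the Grothendieck group of finite-dimensional graded right modules over the $\mathsf R_n$, $n\geq0$, with $q$ raising degrees by $1$. We use the following form of the theorem of Kang and Kashiwara \cite{KK}, which holds over any field. The functors $\Ind_i$ and $\Res_i$ are exact. There is an isomorphism $\mathbb Q(q)\otimes\mathsf G\cong V(\Lambda)$ under which
\begin{equation}\label{KK}
 [\mathsf R_0]=v_\Lambda,\qquad \Ind_i=f_i,\qquad \Res_i=q\,e_ik_i .
\end{equation}
The indecomposable projective modules, taken up to shift, give a basis of this space.

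The adjunction sequence in the next proof is the analogue of the one used over $\mathbb C$ in \cite{GR}. We need only the upper bound that it provides.

\begin{proof}[Proof of Theorem~\ref{thmD}]
Let $J_n$ be the ideal spanned by morphisms factoring through fewer than $n$ strands. Modulo $J_n$, relations \eqref{U2}, \eqref{U4} and \eqref{U5} on $B^n$ are the quiver Hecke relations. So there is a graded homomorphism $\mathsf R_n\to\End(B^n)/J_n$, surjective by Lemma~\ref{straight}. For an object $X$, consider the graded right $\mathsf R_n$-modules
\[
 \Delta_n(X)=\Hom(B^n,X)/J_n,\qquad [\Delta(X)]=\sum_n[\Delta_n(X)]\in\mathsf G .
\]

There is a homomorphism $\Ind_j\Delta_{n-1}(X)\to\Delta_n(B_jX)$ given by $h\otimes z\mapsto B_j(h)z$. By adjunction, every morphism $B^n\to B_jX$ is $B_j(h)\eta_{n+1}$ for a unique $h:B_{\sigma j}B^n\to X$. Suppose that $h=h_1h_2$ factors through $B^m$ with $m<n+1$. By parity $m\le n-1$, and $B_j(h_2)\eta_{n+1}$ is a morphism $B^n\to B_jB^m$. So $B_j(h)\eta_{n+1}$ lies in $J_n$ if $m<n-1$. Its class lies in the image of the induced module if $m=n-1$. The cokernel of our homomorphism is therefore a quotient of $\Res_{\sigma j}\Delta_{n+1}(X)$, shifted by the degree of the cup.

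On the part of $\Delta_{n+1}(X)$ where $k_i$ acts as $q^{\mu_i}$, this degree is $\mu_j-\mu_{\sigma j}-1-\varsigma$. This holds for $c=0$ too. By \eqref{KK} we obtain
\begin{equation}\label{ineq}
 [\Delta(B_jX)]\le\mathsf b_j[\Delta(X)],
\end{equation}
where $\leq$ compares graded composition multiplicities. The operators $\mathsf b_j$ preserve this order. Hence $[\Delta(B_\bi)]\le\mathsf b_\bi v_\Lambda$, where $\mathsf b_\bi=\mathsf b_{i_m}\cdots\mathsf b_{i_1}$.

Sum the coefficients of $v_\Lambda$ over $\bi\in I^{2n}$ and set $q=1$. The left side gives $\dim\Hom(\one,B^{2n})$, which is $\ell^n(2n-1)!!$ by Proposition~\ref{basis} and Theorem~\ref{thmB}. The right side gives the same number, because $[\sum_ie_i,\sum_if_i]=\ell$ at $q=1$. Thus the coefficients of $v_\Lambda$ agree for every $\bi$, which is the dimension formula.

Suppose that $\mathsf b_\bi v_\Lambda-[\Delta(B_\bi)]$ had a nonzero part over $\mathsf R_n$. Restricting $n$ times and using \eqref{ineq}, we would get a longer word for which the coefficients of $v_\Lambda$ differ. Hence $[\Delta(B_\bi)]=\mathsf b_\bi v_\Lambda$. It follows that \eqref{ineq} is an equality for all $B_\bi$, and so for all their summands. Taking words of length $n$ also shows that $\mathsf R_n\cong\End(B^n)/J_n$.

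Finally, by the Krull--Schmidt property, the indecomposable objects which first occur in $B^n$ correspond to the indecomposable projective modules over $\End(B^n)/J_n$. For such an $X$, the module $\Delta_n(X)$ is the corresponding projective, and $\Delta_m(X)=0$ for $m>n$. Thus $[X]\mapsto[\Delta(X)]$ is unitriangular with respect to the basis of projectives. It is the required isomorphism.
\end{proof}

\end{document}
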